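\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\PP{\mathbb P}
\def\cN{\mathcal N}
\def\cF{\mathcal F}
\DeclareMathOperator\Km{Km}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Jac{Jac}
\DeclareMathOperator\Alb{Alb}
\DeclareMathOperator\disc{disc}
\DeclareMathOperator\GO{O}

\title[The Hilbert property for Kummer surfaces]{Nikulin configurations and the Hilbert property for Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an abelian surface $A$ over a number field $k$ and a $2$-covering $Y$ of $A$, we study the rational points on the Kummer surface $\Km(Y)$. We prove that $\Km(A)$ has the Hilbert property over $k$ unless $A$ admits a polarization over $k$ whose degree is below an absolute constant. We also prove that $\Km(Y)$ has the Hilbert property as soon as its rational points are Zariski dense, provided that $A$ is a Jacobian, or has geometric Picard number one and a polarization of degree not divisible by $4$.

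In particular, a conjecture of Corvaja and Zannier holds for every quartic surface with sixteen nodes. As an application, if one quadratic twist of a $2$-covering of a simple genus two Jacobian has a non-torsion rational point, then infinitely many twists do.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A family of surfaces}

Fix a number field $k$ and an abelian surface $A$ over $k$. A class in $H^1(k,A[2])$ twists multiplication by $2$ into a \emph{$2$-covering} $\psi:Y\to A$, and twists $-1$ into an involution $\iota$ of $Y$. The minimal resolution of $Y/\iota$ is a K3 surface $\Km(Y)$; the trivial class gives the usual Kummer surface $\Km(A)$.

By a \emph{cover} of a variety $X$ we mean a finite surjective $k$-morphism $Z\to X$ of degree greater than one, with $Z$ normal and geometrically integral. A point of $X(k)$ \emph{avoids} a family of covers if it does not lift to a $k$-point on any of them. We say that $X$ has the \emph{Hilbert property} if the points avoiding any given finite family of covers are Zariski dense; equivalently, $X(k)$ is not thin \cite[\S2]{GCH}. Corvaja and Zannier conjecture that a simply connected smooth projective variety has the Hilbert property whenever its rational points are Zariski dense, and they ask specifically for a proof in the case of Kummer surfaces \cite[\S2 and Appendix 1]{CZ}. We answer their question for three large classes of Kummer surfaces, with no extension of the ground field.

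Our first result needs no density hypothesis. A \emph{polarization over $k$} is a Galois-invariant ample class $L\in\NS(\bar A)$, and its \emph{degree} is $L^2/2$.

\begin{thm}\label{thm:large}
There is an absolute constant $d_0$ with the following property. If $k$ is a number field and $A$ is an abelian surface over $k$ with no polarization over $k$ of degree at most $d_0$, then $\Km(A)$ has the Hilbert property over $k$.
\end{thm}

The proof is in Section~\ref{sec:aut}. The closest earlier result, due to Gvirtz-Chen and Huang, concerns principal polarizations.

\begin{thm}[{\cite[Theorems 1.3 and 1.5]{GCH}}]\label{thm:GCH}
If $C$ is a genus two curve over $k$, then $\Km(\Jac C)$ and $\Km(\Alb^1 C)$ have the Hilbert property.
\end{thm}

Theorem~\ref{thm:GCH} treats two particular $2$-coverings of $\Jac C$. We can treat all of them.

\begin{thm}\label{thm:quartic}
Let $X$ be the minimal resolution of a quartic surface in $\PP^3_k$ with sixteen nodes, or let $X=\Km(Y)$ for a $2$-covering $Y$ of the Jacobian of a genus two curve over $k$. If $X(k)$ is Zariski dense, then $X$ has the Hilbert property.
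\end{thm}

See Section~\ref{sec:tropes} for the proof. The constant in Theorem~\ref{thm:large} is not made explicit, so we complement that theorem with a condition that can be checked in any degree:
\begin{equation}\label{eq:star}\tag{$*$}
M^2+1\text{ is not a perfect square for any }M\in\NS(\bar A)\setminus 2\NS(\bar A).
\end{equation}

\begin{thm}\label{thm:pell}
Suppose $A$ satisfies \eqref{eq:star}. Then $\Km(A)$ has the Hilbert property. If $Y$ is any $2$-covering of $A$ and the rational points of $\Km(Y)$ are Zariski dense, then $\Km(Y)$ has the Hilbert property.
\end{thm}

This is proved in Section~\ref{sec:pell}. Condition \eqref{eq:star} holds, for instance, if $\NS(\bar A)$ is generated by a polarization whose degree is not divisible by $4$. Section~\ref{sec:applications} contains further examples, and the following consequence for the quadratic twists $Y^c\to A^c$ of a $2$-covering.

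\begin{cor}\label{cor:twists}
Suppose $A$ is simple over $k$, and that it is the Jacobian of a genus two curve or satisfies \eqref{eq:star}. Let $Y$ be a $2$-covering of $A$. If some twist $Y^c$ has a rational point whose image in $A^c$ has infinite order, then there are infinitely many $c$, linearly independent in $k^\times/k^{\times2}$, for which $Y^c(k)$ is Zariski dense.
\end{cor}

These results do not cover every Kummer surface. For $\Km(A)$, the remaining cases have Picard lattice in a finite list (Section~\ref{sec:aut}). For $\Km(Y)$ more is left; for example, we do not treat general $2$-coverings of a product of elliptic curves.

\subsection{Nikulin configurations}

A \emph{Nikulin configuration over $k$} on a K3 surface $X$ is a Galois-stable set of sixteen pairwise disjoint smooth rational curves on $\bar X$. The exceptional curves of $\Km(Y)$ form one. Conversely, each Nikulin configuration exhibits $X$ as the Kummer surface of a torsor under an abelian surface, and so supplies a group law that produces new rational points from old ones. The group law yields points avoiding any cover that ramifies on the torsor, but it gives little control over covers branched only along the sixteen curves. Our observation is that such covers do ramify with respect to a different configuration. This leads to the following criterion.

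\begin{thm}\label{thm:criterion}
Let $X$ be a K3 surface over $k$ with $X(k)$ Zariski dense. Suppose $X$ has Nikulin configurations $\cN_1,\dots,\cN_r$ over $k$ such that no curve belongs to all of them. Then $X$ has the Hilbert property.
\end{thm}

We use three sources of additional configurations.
\begin{itemize}
\item The sixteen tropes of a Kummer quartic (Theorem~\ref{thm:quartic}).
\item The images of a given configuration under automorphisms of $X$ (Theorem~\ref{thm:large}).
\item The sixteen preimages, under the $2$-covering, of a rational curve obtained from Pell's equation (Theorem~\ref{thm:pell}).
\end{itemize}

\subsection{Outline}

Section~\ref{sec:prior} reviews earlier results and the ideas that we take from them. Section~\ref{sec:structure} describes the twists attached to a Nikulin configuration and proves Theorem~\ref{thm:criterion}, along with a variant in which a genus one fibration replaces one configuration. Section~\ref{sec:construct} carries out the three constructions above, and Section~\ref{sec:applications} gives applications.

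\section{Earlier work on related problems}\label{sec:prior}

\subsection{Elliptic fibrations}

Corvaja and Zannier \cite{CZ} proved the Hilbert property for the quartic $x^4+y^4=z^4+w^4$ by alternating between two elliptic fibrations. Demeio \cite{Dem} developed this method and applied it to $\Km(E_1\times E_2)$; the density it requires was established by Kuwata and Wang \cite{KW}, except when $j(E_1)=j(E_2)\in\{0,1728\}$. Gvirtz-Chen and Mezzedimi \cite{GCM} showed that every Kummer surface acquires the Hilbert property over a finite extension of $k$. The extension is needed in their approach because elliptic fibrations on a Kummer surface rarely descend to $k$. Theorem~\ref{thm:criterion} follows the same pattern as the two-fibration method, with abelian surfaces in place of elliptic curves.

\subsection{Jacobian Kummer surfaces}

Gvirtz-Chen and Huang \cite{GCH} prove Theorem~\ref{thm:GCH} using the rational curves given by the multiples of $C$ in $\Alb^1C$, together with the isomorphism $\Km(\Alb^1C)\cong\Km(\Jac C)$ of Cassels and Flynn \cite{CF}. They sort covers according to whether they ramify over the abelian surface, and they handle the ramified ones with a theorem of Corvaja, Demeio, Javanpeykar, Lombardo and Zannier (Theorem~\ref{thm:CDJLZ} below). We adopt both of these steps. The arguments differ in two ways.
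\begin{itemize}
\item \textbf{Source of rational points.} A general $2$-covering has no evident curve over $k$ to play the role of $C$. Our criterion starts from one sufficiently general rational point.
\item \textbf{Unramified covers.} In \cite{GCH} these are controlled by the surjectivity of $\pi_1(C)\to\pi_1(\Jac C)$, which is special to Jacobians. We change the configuration so that they become ramified.
\end{itemize}

\subsection{Curves on Kummer surfaces}

The class attached to Pell's equation in Section~\ref{sec:pell} was introduced by Bauer and Szemberg \cite{BS} to bound Seshadri constants, and was analyzed further by Bauer \cite{Bau}. Roulleau and Sarti \cite{RS} used such a class to build a second Nikulin configuration on certain complex Kummer surfaces. Theirs shares fifteen curves with the original one, whereas the preimages that we use share none. The link between curves with finite orbit and reflective lattices in Section~\ref{sec:aut} goes back to Nikulin \cite{Nik14}; we need it over a number field.

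\section{The structure of a Kummer surface}\label{sec:structure}

\subsection{Conventions and notation}

Throughout, $k$ is a number field, $\Gamma=\Gal(\bar k/k)$, and a bar denotes base change to $\bar k$. We use standard facts on K3 surfaces from \cite{Huy}. A K3 surface is geometrically simply connected, and $\Pic\bar X$ is torsion-free of rank at most $20$. If $x^2\geq-2$ and $x\ne0$, then $x$ or $-x$ is effective. A nonzero nef class of square zero is a multiple of the fiber class of a genus one fibration. If $X(k)\neq\emptyset$ then $\Pic X=(\Pic\bar X)^\Gamma$, so an invariant effective class is represented by an effective divisor over $k$.

We also need the following results of Nikulin \cite{Nik75}.
\begin{enumerate}
\item[(N1)] The sum of sixteen disjoint smooth rational curves is divisible by $2$ in $\Pic\bar X$. The corresponding double cover is the blow-up of an abelian surface at its $2$-torsion points, and the covering involution is $-1$.
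\item[(N2)] Identify the sixteen curves with these $2$-torsion points. A nonempty subset has sum divisible by $2$ if and only if it is an affine hyperplane or the whole set.
\end{enumerate}

\subsection{Double covers and twists}\label{sec:twists}

Let $X$ be a K3 surface with $X(k)\neq\emptyset$, let $\cN$ be a Nikulin configuration over $k$, and let $N$ be the sum of its curves. The class $N/2$ is $\Gamma$-invariant, so the double cover in (N1) can be defined over $k$. Contracting the curves above $N$ gives a torsor $Y$ under an abelian surface $A$, with an involution $\iota$ that acts on $A$ by $-1$. Let $T$ be the fixed locus of $\iota$.

For $c\in k^\times$, let $Y^c$ be the twist of $Y$ by $\iota$ along $k(\sqrt c)$. It is a torsor under the quadratic twist $A^c$, and there is an \'etale double cover
\[q_c:Y^c\setminus T\to X\setminus N.\]
Every rational point of $X\setminus N$ lifts to $Y^c$ for exactly one $c\in k^\times/k^{\times2}$. If $X$ is given as the Kummer surface of a $2$-covering and $\cN$ consists of its exceptional curves, we may take $Y$ to be that $2$-covering.

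\begin{lem}\label{lem:good}
There is a proper closed subset $W\subset X$ containing $N$ such that every point of $X(k)\setminus W$ lifts to a twist $Y^c$ with $Y^c(k)$ Zariski dense. If $A$ is simple over $k$, we may take $W\setminus N$ to be finite.
\end{lem}

\begin{proof}
Choose an isogeny $A\to\prod_iB_i$ with each $B_i$ simple over $k$. Let $p_i:Y\to B_i$ send $y$ to the image of $y-\iota(y)\in A$. Then $p_i$ is surjective and $p_i\circ\iota=-p_i$. By Northcott's theorem, some integer $m\geq1$ kills every torsion point of every $B_i$ that has degree at most $2$ over $k$. Let $W$ be the union of $N$ with the image of $\bigcup_i\{y: m\,p_i(y)=0\}$.

Suppose $q_c(y)\notin W$ with $y\in Y^c(k)$. Then $p_i(y)\in B_i^c(k)$ has infinite order for each $i$. Since $B_i^c$ is simple over $k$, the group $B_i^c(k)$ is Zariski dense. Hence so is $A^c(k)$, and $Y^c\cong A^c$ because $Y^c$ has a rational point. If $A$ is simple then $p_1$ is finite, which gives the last claim.
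\end{proof}

\subsection{Avoiding covers}

The arithmetic input is the weak Hilbert property of abelian varieties.

\begin{thm}[{\cite[Theorem 1.3]{CDJLZ}}]\label{thm:CDJLZ}
Let $B$ be an abelian variety over $k$, let $\Omega\subseteq B(k)$ be a Zariski dense subgroup, and let $\cF$ be a finite family of covers of $B$, each of them ramified. Then some coset of a finite index subgroup of $\Omega$ consists of points avoiding $\cF$.
\end{thm}

By purity and simple connectedness, the branch locus of a cover of a K3 surface is a nonempty union of curves. We say that the cover is \emph{supported on $\cN$} if its branch locus is contained in $N$. For a family $\cF$ of covers, write $\cF_\cN$ for the subfamily supported on $\cN$.

\begin{prop}\label{prop:step}
Let $\cN$ be a Nikulin configuration over $k$ on $X$, and let $\cF$ be a finite family of covers of $X$. If the rational points avoiding $\cF_\cN$ are Zariski dense, then so are the rational points avoiding $\cF$.
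\end{prop}

\begin{proof}
Choose $x\in X(k)\setminus W$ avoiding $\cF_\cN$, with $W$ as in Lemma~\ref{lem:good}. Write $x=q_c(y)$, and let $B$ be the abelian surface $Y^c$ with origin $y$. Then $B(k)$ is Zariski dense. For a cover $Z\to X$ in $\cF$, the scheme $Z\times_X(B\setminus T)$ is \'etale over $Z$, hence normal. Let $Z'\to B$ be the normalization of $B$ in this scheme; it may be disconnected. For $b\in B(k)\setminus T$, the fiber $Z'_b$ is isomorphic to the fiber of $Z$ over $q_c(b)$.

First suppose $Z\in\cF_\cN$. Then $Z'\to B$ is \'etale away from the finite set $T$, so it is \'etale everywhere by purity. Its geometric monodromy group is a finite quotient of the abelian group $\pi_1(\bar B)$, and is therefore killed by some $n\geq1$. The pullback of $Z'$ along $[n]:B\to B$ is then geometrically trivial, so it is the product of $B$ with a finite \'etale $k$-scheme. Looking at the origin identifies this scheme with $Z_x$. Thus $Z'_b\cong Z_x$ for all $b\in nB(k)$, and these fibers have no $k$-points. Fix one $n$ that works for every member of $\cF_\cN$.

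Now suppose $Z\notin\cF_\cN$, so that $Z$ is ramified at a point above $X\setminus N$. Each connected component of $Z\times_X(B\setminus T)$ is finite \'etale over the part of $Z$ above $X\setminus N$, and so surjects onto it. Since $q_c$ is \'etale, every component of $Z'$ is ramified over $B$. A component that is not geometrically integral has no $k$-points, because it is normal. Apply Theorem~\ref{thm:CDJLZ} to the remaining components, for all such $Z$, with $\Omega=nB(k)$. We obtain a Zariski dense subset $\Omega'\subseteq nB(k)$ avoiding all of them. Then $q_c(\Omega'\setminus T)$ is Zariski dense in $X$ and avoids $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\cF_0$ be a finite family of covers, and put $\cF_j=(\cF_{j-1})_{\cN_j}$ for $1\leq j\leq r$. A branch curve of a member of $\cF_r$ would belong to every $\cN_j$, so $\cF_r$ is empty. The points avoiding $\cF_r$ are therefore all of $X(k)$, which is Zariski dense. Applying Proposition~\ref{prop:step} to $\cN_r,\dots,\cN_1$ in turn shows that the points avoiding $\cF_{r-1},\dots,\cF_0$ are Zariski dense.
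\end{proof}

\subsection{Genus one fibrations}

A fibration can take the place of the second configuration.

\begin{prop}\label{prop:fibration}
Let $X$ be a K3 surface with $X(k)$ Zariski dense. Suppose $X$ has a Nikulin configuration $\cN$ over $k$ and a genus one fibration $X\to\PP^1$ over $k$, and that no curve of $\cN$ lies in a fiber. Then $X$ has the Hilbert property.
\end{prop}

\begin{proof}
Fix an ample divisor $D$ over $k$, of degree $e$ on the fibers. A rational point $x$ on a smooth fiber $X_t$ gives a point $ex-D|_{X_t}$ of $(\Jac X_t)(k)$. By Merel's theorem \cite{Mer}, one integer kills the $k$-rational torsion of every elliptic curve over $k$. The points $x$ for which $ex-D|_{X_t}$ is torsion therefore lie in a proper closed subset of $X$. It follows that $X_t(k)$ is infinite for infinitely many $t\in\PP^1(k)$.

Let $Z\to X$ be supported on $\cN$. Its branch locus contains a horizontal curve, so the generic fiber of $\bar Z\to\PP^1$ is a ramified cover of the generic fiber of $\bar X\to\PP^1$. Its geometric components are conjugate over $\bar k(t)$, so each of them is ramified and has genus at least $2$. The same then holds for the components of $\bar Z_t$, for all but finitely many $t$. For such $t$, Faltings's theorem \cite{Fal} shows that only finitely many points of $X_t(k)$ lift to $Z$.

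Thus for any finite family $\cF$, the points avoiding $\cF_\cN$ are dense in infinitely many fibers, and hence in $X$. Proposition~\ref{prop:step} finishes the proof.
\end{proof}

\section{Constructing Nikulin configurations}\label{sec:construct}

\subsection{Tropes}\label{sec:tropes}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
Let $\cN_1$ be the set of exceptional curves on $X$.

A quartic with sixteen nodes has exactly sixteen tropes, that is, planes touching it along a conic through six of the nodes. Any two of these conics meet only at two nodes, and their strict transforms are disjoint (see \cite{Hud} or \cite[Chapter 10]{BL}). The set $\cN_2$ of strict transforms is determined by the quartic, so it is $\Gamma$-stable.

If $Y$ is a $2$-covering of $J=\Jac C$, identify $\bar Y$ with $\bar J$ so that $\iota=-1$. The Galois action on $\bar Y$ differs from that on $\bar J$ by $2$-torsion translations, so it permutes the sixteen symmetric theta divisors. Each of these is a copy of $\bar C$ on which $-1$ is the hyperelliptic involution, and any two meet transversally in exactly two $2$-torsion points. Their images on $\bar X$ thus form a Nikulin configuration $\cN_2$ over $k$.

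In both cases $\cN_1\cap\cN_2=\emptyset$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{Divisors on $\Km(A)$}\label{sec:divisors}

Let $X_0=\Km(A)$, with exceptional curves $E_v$ for $v\in A[2](\bar k)$. The curve $E_0$ is the projectivized tangent space of $A$ at the origin, so $E_0\cong\PP^1_k$. In particular $X_0(k)\neq\emptyset$.

Let $\sigma:\tilde A\to\bar A$ be the blow-up at the $2$-torsion, and let $\pi:\tilde A\to\bar X_0$ be the quotient map. For $M\in\NS(\bar A)$ put $\hat M=\frac12\pi_*\sigma^*M$. Then
\[2\hat M\in\Pic\bar X_0,\qquad \pi^*\hat M=\sigma^*M,\qquad \hat M\cdot\hat M'=\tfrac12M\cdot M',\qquad \hat M\cdot E_v=0.\]
Given $x\in\Pic\bar X_0$, set $G=\sigma_*\pi^*x\in\NS(\bar A)$ and $m_v=x\cdot E_v$. Then
\begin{equation}\label{eq:decomp}
x=\hat G-\frac12\sum_vm_vE_v,\qquad x^2=\frac12\Big(G^2-\sum_vm_v^2\Big).
\end{equation}

\subsection{Automorphisms}\label{sec:aut}

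Let $S$ be a lattice of signature $(1,n)$, with a chosen positive cone. The reflections of $S$ in vectors of negative square cut this cone into chambers. Fix a chamber $\mathcal C$, and let $\operatorname{Sym}\mathcal C$ be its stabilizer in $\GO(S)$. Following Nikulin, we call $S$ \emph{reflective} if some nonzero vector of $S$ has finite orbit under $\operatorname{Sym}\mathcal C$. This includes his elliptic, parabolic and hyperbolic types. We use the following two results.

\begin{thm}[Nikulin; see {\cite[\S1.1]{Nik00}}]\label{thm:nikulin}
In each fixed rank at least $3$, there are only finitely many reflective lattices up to isomorphism and rescaling of the form.
\end{thm}

\begin{thm}[Bright, Logan and van Luijk {\cite[\S3]{BLL}}]\label{thm:BLL}
Let $X$ be a K3 surface over $k$, and let $\Aut X$ be its group of $k$-automorphisms. There is a subgroup $R_X\subseteq\GO(\Pic X)$, generated by reflections and normalized by $\Aut X$, whose action on the positive cone has the nef classes as a fundamental domain. The image of $R_X\rtimes\Aut X$ has finite index in $\GO(\Pic X)$.
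\end{thm}

\begin{lem}\label{lem:orbit}
If some curve on $\bar X$ has finite orbit under $\Aut X$, then $\Pic X$ is reflective.
\end{lem}

\begin{proof}
Put $S=\Pic X$. The actions of $\Gamma$ and $\Aut X$ commute, so the curve has finite orbit under the group they generate. The sum of this orbit is a nonzero class $u\in S$ fixed by $\Aut X$.

The group $\GO(S)$ has finitely many orbits on vectors of a given nonzero square, and so does any subgroup of finite index. Two nef classes in the positive cone that are equivalent under $R_X$ are equal. Hence Theorem~\ref{thm:BLL} shows that $\Aut X$ has finitely many orbits on the nef classes $x\in S$ of a given positive square. In particular, $x\cdot u$ takes finitely many values on these classes.

Since $R_X$ is generated by reflections, we may choose the chamber $\mathcal C$ inside the nef cone. Take $x_1,\dots,x_r\in S$ in the interior of $\mathcal C$, forming a basis of $S\otimes\QQ$. For $g\in\operatorname{Sym}\mathcal C$, the class $g^{-1}x_i$ is nef and has square $x_i^2$. Therefore $x_i\cdot gu=g^{-1}x_i\cdot u$ takes finitely many values for each $i$, and the orbit of $u$ is finite.
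\end{proof}

\begin{prop}\label{prop:nonreflective}
Let $X$ be a K3 surface with a Nikulin configuration $\cN$ over $k$. If $X(k)$ is Zariski dense and $\Pic X$ is not reflective, then $X$ has the Hilbert property.
\end{prop}

\begin{proof}
For each $g\in\Aut X$, the set $g\cN$ is a Nikulin configuration over $k$. By Lemma~\ref{lem:orbit}, each curve of $\cN$ has infinite orbit, so it is missing from some $g\cN$. Thus at most seventeen configurations already have empty intersection, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $X_0=\Km(A)$ and $S=\Pic X_0$. Suppose first that $S$ is not reflective. By Lemma~\ref{lem:orbit}, the orbit of $E_0\cong\PP^1_k$ consists of infinitely many curves, so $X_0(k)$ is Zariski dense. Then $X_0$ has the Hilbert property by Proposition~\ref{prop:nonreflective}.

It remains to show that if $S$ is reflective, then $A$ has a polarization of bounded degree. Let $L$ be any polarization over $k$, and put $\delta=\frac12\sum_vE_v\in S$. The classes $2\hat L$, $E_0$ and $\delta$ are independent, so the rank of $S$ lies between $3$ and $20$. Since $E_0\cdot\delta=-1$, the form on $S$ is not a proper multiple of an integral form. By Theorem~\ref{thm:nikulin}, $S$ belongs to a finite list that depends on neither $k$ nor $A$.

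Let $\Lambda_1=\{2\hat M:M\in\NS(\bar A)^\Gamma\}$, and let $\Lambda_2$ be spanned by the sums of the $\Gamma$-orbits of exceptional curves. By \eqref{eq:decomp} we have $2S\subseteq\Lambda_1\oplus\Lambda_2\subseteq S$, so
\[|\disc\NS(\bar A)^\Gamma|\leq|\disc(\Lambda_1\oplus\Lambda_2)|\leq2^{40}|\disc S|.\]
Only finitely many lattices have rank at most $4$ and bounded nonzero discriminant. So $\NS(\bar A)^\Gamma$ also belongs to a finite list, and it contains a class $M$ with $0<M^2\leq2d_0$ for an absolute constant $d_0$. One of $\pm M$ is ample.
\end{proof}

\subsection{Pell's equation}\label{sec:pell}

In this subsection $A$ satisfies \eqref{eq:star}. Then $A$ is geometrically simple, because the class of an elliptic curve is primitive and has square zero. Fix a polarization $L$ over $k$, and on $X_0=\Km(A)$ set
\[H=2\hat L,\qquad s=\sqrt{L^2},\qquad\xi=H-sE_0.\]
Since $H^2=2s^2$, the real class $\xi$ has square zero.

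\begin{lem}\label{lem:curve}
If $\xi$ is nef, then $s$ is an integer. If $\xi$ is not nef, then $\bar X_0$ contains a smooth rational curve $R$, distinct from the exceptional curves, with $R\cdot E_v=0$ for all $v\neq0$. Moreover $R$ and its $\Gamma$-conjugates have negative definite intersection matrix.
\end{lem}

\begin{proof}
If $s$ is irrational, choose positive integers with $b^2-s^2n^2=1$. The class $r=nH-bE_0$ has $r^2=-2$ and $r\cdot H>0$, so it is effective. But $r\cdot\xi=2s(ns-b)<0$, so $\xi$ is not nef.

Now let $R$ be an irreducible curve with $R\cdot\xi<0$. It is not exceptional, so $H\cdot R>0$, and $t=(H\cdot R)/(E_0\cdot R)$ satisfies $0<t<s$. The class $H-tE_0$ has positive square. It is orthogonal to $R$, to the conjugates of $R$, and to $E_v$ for $v\neq0$. By the Hodge index theorem, these curves have negative definite intersection matrix. In particular, $R$ is a smooth rational curve with $R^2=-2$.

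Put $m_v=R\cdot E_v$. For $v\neq0$ we have $(R+E_v)^2<0$, so $m_v\in\{0,1\}$. At most three of these numbers equal $1$, since four would give a class $2R+E_{v_1}+\dots+E_{v_4}$ of square zero. So the set $V=\{v:m_v\text{ is odd}\}$ has at most three nonzero elements. By (N2), $V$ has even size and meets every affine hyperplane in an even number of points. Two points can be separated by a hyperplane, so $|V|$ is $0$ or $4$.

Suppose $|V|=4$. Then $m_0$ is odd. Writing $R$ as in \eqref{eq:decomp}, we get $G^2=m_0^2-1$, and \eqref{eq:star} forces $G\in2\NS(\bar A)$. Then $\hat G\in\Pic\bar X_0$, so \eqref{eq:decomp} shows that $\sum_{v\in V}E_v$ is divisible by $2$. This contradicts (N2). Hence $V=\emptyset$, and $m_v=0$ for all $v\neq0$.
\end{proof}

\begin{prop}\label{prop:second}
Let $Y$ be a $2$-covering of $A$, let $X=\Km(Y)$, and let $\cN$ be its set of exceptional curves.
\begin{enumerate}
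\item[(a)] If $\xi$ is not nef, then the curve $R$ of Lemma~\ref{lem:curve} is defined over $k$, and $X$ has a Nikulin configuration over $k$ with no curve in common with $\cN$.
\item[(b)] If $\xi$ is nef and $X(k)\neq\emptyset$, then $X$ has a genus one fibration over $k$ whose fibers contain no curve of $\cN$.
\end{enumerate}
\end{prop}

\begin{proof}
The covering $\psi:Y\to A$ is \'etale and $\psi^{-1}(0)=T$. It therefore lifts to a finite \'etale map $\tilde\psi:\mathrm{Bl}_TY\to\mathrm{Bl}_0A$ that commutes with the involutions.

(a) Let $X_0^\circ=X_0\setminus\bigcup_{v\neq0}E_v$, and let $X^\circ\subset X$ be the complement of the image of $\psi^{-1}(A[2]\setminus\{0\})$. Then $\tilde\psi$ induces a $k$-morphism $X^\circ\to X_0^\circ$, which is geometrically the quotient by the $2$-torsion translations. Translation by $v\neq0$ permutes $\cN$ without fixing a curve, and its fixed points on $\bar X$ are the images of $\psi^{-1}(v)$. So the action on $X^\circ$ is free, and $X^\circ\to X_0^\circ$ is finite \'etale of degree $16$. The preimage of $E_0$ is the union of the curves in $\cN$.

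The curve $R$ lies in $X_0^\circ$ and is simply connected. Its preimage thus consists of sixteen disjoint smooth rational curves, none of them in $\cN$.

Suppose $R'\neq R$ is a conjugate of $R$. It also lies in $X_0^\circ$, and $R\cdot R'\leq1$ by negative definiteness. The preimage of $R\cup R'$ is then a disjoint union of sixteen copies of $R\cup R'$. This gives $32$ independent classes in $\Pic\bar X$, which is impossible. Hence $R$ is $\Gamma$-stable, and its preimage is the required configuration.

(b) The class $\pi^*\xi$ is the pullback to $\tilde A$ of $2(L-se)$, where $e$ is the exceptional curve of $\mathrm{Bl}_0\bar A$. So $L-se$ is nef, and so is its pullback under $\tilde\psi$. That pullback is $4L-s\sum_{t\in T}e_t$, where the $e_t$ are the exceptional curves of $\mathrm{Bl}_T\bar Y$. Twice this class descends to the nef class $8\hat L-sN$ on $\bar X$, where $N$ is the sum of the curves in $\cN$.

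This class is integral and $\Gamma$-invariant, and its square is $32L^2-32s^2=0$. Its primitive submultiple is the fiber class of a genus one fibration, which is defined over $k$ because $X(k)\neq\emptyset$. Finally, $8\hat L-sN$ has intersection $2s>0$ with each curve of $\cN$.
\end{proof}

\begin{lem}\label{lem:dense}
The set $X_0(k)$ is Zariski dense.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:good}, it suffices to find a non-exceptional curve isomorphic to $\PP^1_k$ on the Kummer surface of some abelian surface $k$-isogenous to $A$. Indeed, such a curve has a rational point outside $W$, so some twist $A^c$ has Zariski dense rational points.

If $\xi$ is not nef, take the curve $R$ of Proposition~\ref{prop:second}(a). By (N1), the class $\frac12(R+\sum_{v\neq0}E_v)$ lies in $\Pic X_0$. Its degree on $R$ is $-1$. A conic with a divisor of odd degree has a rational point, so $R\cong\PP^1_k$.

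If $\xi$ is nef, then $L^2$ is a square. We may take $L$ primitive, of type $(1,2n^2)$. The $n$-torsion of the kernel $K(L)\cong(\ZZ/2n^2\ZZ)^2$ of the polarization is $\Gamma$-stable and isotropic. Replacing $A$ by the quotient, we may assume that $L$ has type $(1,2)$. From here on we use only that $A$ is geometrically simple. Put $V=K(L)\cong(\ZZ/2\ZZ)^2$. We recall the pencil studied by Barth \cite{Bar}.

Every nonzero effective divisor on $\bar A$ is ample, so a sum of two has self-intersection at least $8$. Since $L^2=4$, every member of the pencil $|L|$ is reduced and irreducible. The base scheme has length $4$ and is stable under translation by $V$, so it is a reduced coset of $V$. There is a unique translate of the pencil with base locus $V$. By uniqueness it is preserved by $-1$. Its members are determined by their tangent directions at $0$, so $-1$ preserves each member. The pencil therefore descends to a fibration $\bar X_0\to\PP^1$, with $\Gamma$-invariant fiber class
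\[F=\hat L-\tfrac12\sum_{v\in V}E_v.\]
The curves $E_v$ with $v\in V$ are sections. Each fiber has exactly one non-exceptional component, so every vertical curve lies in the $\QQ$-span $U$ of $F$ and the $E_v$ with $v\notin V$.

Write $V=\{0,v_1,v_2,v_3\}$, and put $D=E_{v_1}+E_{v_2}+E_{v_3}-2E_0$. The invariant class $r=D+6F$ has $r^2=-2$ and $r\cdot F=1$, so it is represented by an effective divisor over $k$. This divisor has a single horizontal component $R$, which is a section and is defined over $k$. Since $R\cdot F=1$, we have $R\cong\PP^1_k$.

If $R$ were exceptional, then $R=E_v$ for some $v\in V$, and $D-E_v\in U$. But $D-E_v$ is a nonzero combination of exceptional curves indexed by $V$, and $U$ contains no such combination. So $R$ is not exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pell}]
Let $X=\Km(Y)$ have Zariski dense rational points. If $\xi$ is not nef, combine Proposition~\ref{prop:second}(a) with Theorem~\ref{thm:criterion}. If $\xi$ is nef, combine Proposition~\ref{prop:second}(b) with Proposition~\ref{prop:fibration}. For $Y=A$, the density hypothesis holds by Lemma~\ref{lem:dense}.
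\end{proof}

\section{Applications to quadratic twists}\label{sec:applications}

\subsection{From $\Km(Y)$ to twists of $Y$}

\begin{prop}\label{prop:manytwists}
Let $Y$ be a $2$-covering of an abelian surface, and suppose $X=\Km(Y)$ has the Hilbert property. Then there are infinitely many $c$, linearly independent in $k^\times/k^{\times2}$, for which $Y^c(k)$ is Zariski dense.
\end{prop}

\begin{proof}
Suppose $c_1,\dots,c_n$ have been chosen, with $n\geq0$. Consider the finitely many covers $\mathrm{Bl}_TY^c\to X$, where $c$ runs over the subgroup of $k^\times/k^{\times2}$ generated by the $c_i$. By the Hilbert property, some rational point outside the set $W$ of Lemma~\ref{lem:good} avoids them all. It lifts to a twist $Y^{c_{n+1}}$ with Zariski dense rational points, and $c_{n+1}$ is independent of $c_1,\dots,c_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twists}]
The twist $A^c$ is simple over $k$ and has a rational point of infinite order, so $A^c(k)$ is Zariski dense. Since $Y^c\cong A^c$, the rational points of $\Km(Y)$ are Zariski dense as well. By Theorem~\ref{thm:quartic} or Theorem~\ref{thm:pell}, $\Km(Y)$ has the Hilbert property, and Proposition~\ref{prop:manytwists} applies.
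\end{proof}

\subsection{Special cases}

We finish by making \eqref{eq:star} explicit for two kinds of N\'eron--Severi group.

\begin{cor}\label{cor:rankone}
Suppose $\NS(\bar A)$ is generated by a polarization of degree $d$. Then $\Km(A)$ has the Hilbert property if $d>d_0$, or if $a^2-2dx^2=1$ has no integer solution with $x$ odd. The latter holds whenever $4\nmid d$ or $2d$ is a square.
\end{cor}

\begin{proof}
The first case is Theorem~\ref{thm:large}. The second condition is \eqref{eq:star}, so Theorem~\ref{thm:pell} applies. A solution with $x$ odd has $a$ odd, so $8\mid2d$. If $2d$ is a square, the only solutions have $x=0$.
\end{proof}

Thus only finitely many degrees remain open for $\Km(A)$ when $A$ has geometric Picard number one. Among $d\leq30$, condition \eqref{eq:star} fails only for $d=4,12,16,20,24$.

\begin{ex}
Suppose $\NS(\bar A)$ has rank two and the binary form $M\mapsto M^2/2$ has discriminant congruent to $5$ modulo $8$. This form takes odd values outside $2\NS(\bar A)$, so $M^2+1\equiv3\pmod4$ there and \eqref{eq:star} holds. Theorem~\ref{thm:pell} then applies to every $2$-covering of $A$, whatever the Galois action on $\NS(\bar A)$.
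\end{ex}

\end{document}
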